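\documentclass[reqno,12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\wG}{\bm G}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\title{Superexponential families of isospectral magnetic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We glue $r$ copies of a magnetic graph, the building block, along $k$ classes of vertices, using a separate partition of the set of copies for each class. Two such gluing patterns give isospectral normalised magnetic Laplacians for every building block if and only if the averaging projections of their partitions are simultaneously unitarily equivalent. The construction of Fabila-Carrasco, Lled\'o and Post, whose families have $\e^{O(\sqrt r)}$ members, is a special case with two nested partitions.

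For every connected building block and any two classes we obtain $r^{(1/2-o(1))r}$ connected, isospectral and pairwise non-isomorphic graphs. This is optimal up to a factor $2$ in the exponent. If exactly $d\ge3$ copies meet at each glued vertex, so that the degrees stay bounded, we still obtain $(\log r)^{cr}$ graphs with an explicit $c>0$. In particular, for even $n$ there are $(\log n)^{(d/2-1-o(1))n}$ connected simple $d$-regular graphs of order $n$ with the same spectrum. For $d=2$, the setting of Sunada's method, our transplantation classes have at most exponential size.
\end{abstract}

\maketitle

\section{Introduction}

Kac's question whether a drum can be recognised from its frequencies~\cite{Kac} was answered in the negative by Gordon, Webb and Wolpert~\cite{GWW}. Their domains, like many other examples coming from Sunada's method~\cite{Su} and Buser's transplantation~\cite{Bu}, are assembled from copies of one building block. The equality of the spectra is due to the assembly and survives a change of the block. This raises two questions. Which ways of assembling the copies give equal spectra for every block? And how many different spaces can then share one spectrum? We study both questions for the discrete magnetic Laplacian with normalised weights, which includes the standard, signless and signed Laplacians.

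Our starting point is the main theorem of Fabila-Carrasco, Lled\'o and Post~\cite[Theorems~5.7 and~5.8]{FLP}. They take a magnetic graph $\wG$, vertex sets $V_1\subsetneq V_0$ and a partition $r=a_1+\dots+a_s$, and arrange $r$ copies of $\wG$ in groups of sizes $a_1,\dots,a_s$. Each vertex of $V_0$ is contracted within each group, and each vertex of $V_1$ across all groups. They show that the spectrum depends on the partition only through $r$ and $s$, and that different partitions give non-isomorphic graphs. Such a family has no more members than there are partitions of $r$, hence at most $\e^{\pi\sqrt{2r/3}}$. Its connected members have a vertex of degree at least $r$. Related constructions are given in~\cite{KM,LFP}.

Larger families are known for graphs without a prescribed building block. Brooks, Gornet and Gustafson~\cite{BGG} obtained families of size $n^{c\log n}$ from Sunada's method. Seress~\cite{Se} obtained exponentially large families of regular graphs by switching; see~\cite[Section~5.1]{Ru} for the consequences for metric graphs. Exponentially large families for the standard Laplacian were found by Butler and Grout~\cite{BG}, and exchanging pendant trees as in~\cite{Sch73} gives exponentially many cospectral mates of the giant component of a sparse random graph~\cite{VV}. As far as we know, exponential growth is the best that has been obtained for graphs of bounded degree. For unbounded degrees, Latin squares and block designs give classical examples of size $\e^{cr\log r}$ with $r$ edges.

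In this article we fix classes $T_1,\dots,T_k$ of vertices of $\wG$ and glue the class $T_i$ according to an \emph{arbitrary} partition $\pi_i$ of the set of $r$ copies. We call $\pi=(\pi_1,\dots,\pi_k)$ a \emph{pattern}. Our results are the following.
\begin{itemize}
\item Two patterns give isospectral graphs for every building block if and only if one unitary matrix intertwines their $k$ averaging projections (Theorem~\ref{thm:crit}). We call such patterns \emph{transplantable}. If the projections commute, the spectrum is given by an explicit formula containing that of~\cite{FLP} (Proposition~\ref{prp:orth}).
\item For every connected block there are $r^{((k-1)/2-o(1))r}$ connected, isospectral and pairwise non-isomorphic glued graphs, under a condition on the classes which always holds for $k=2$. There are at most $r^{(k-1+o(1))r}$ patterns altogether (Theorem~\ref{thm:main}(a)).
\item If all parts of all partitions have size $d\ge3$, the degrees are bounded, and there are still $(\log r)^{(k-1-k/d-o(1))r}$ such graphs (Theorem~\ref{thm:main}(b)). They are also isospectral for the adjacency operator and the combinatorial Laplacian. In particular, the number of cubic graphs with one spectrum can grow faster than any exponential function of the order (Corollary~\ref{cor:regular}).
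\item The condition $d\ge3$ is necessary: for parts of size at most $2$, a transplantation class has at most exponential size (Theorem~\ref{thm:main}(c)).
\end{itemize}

Several ingredients are borrowed. Our criterion extends the transplantation criteria of Okada and Shudo~\cite{OS} and Herbrich~\cite{He}, where tiles are glued in pairs, and it uses the trace test for unitary equivalence~\cite{Wi}. Commuting partitions are familiar from the design of experiments~\cite{Tj}. For two terminal vertices our gluing is an edge substitution in a bipartite graph; spectra of edge substitutions are studied in~\cite{HW}. If the block is a single edge, the exponent $1/2$ also follows from Keevash's count of Steiner systems~\cite{Ke}. That parts of a graph may carry eigenfunctions which the rest does not see is used in~\cite{Sch74,KM}. The main new step is to permute many \emph{different} such parts, of slowly growing size and bounded degree, in a way that works for all building blocks at once.

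\subsection*{Structure of the article}
Section~\ref{sec:graphs} fixes the notation, and Section~\ref{sec:mot} explains the main idea in a simple case. In Section~\ref{sec:patterns} we define patterns and prove the criterion. Section~\ref{sec:large} contains the constructions and the main theorem. Examples follow in Section~\ref{sec:ex}, and open questions in Section~\ref{sec:concl}. The appendix contains a group-theoretic estimate needed only for Theorem~\ref{thm:main}(c).

\section{Magnetic discrete graphs and their Laplacians}\label{sec:graphs}

We follow the conventions of~\cite{FLP}. Logarithms are natural. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $r\to\infty$, and may depend on $k$, $d$ and the underlying graph of the building block.

\subsection{Graphs, weights and magnetic potentials}
A graph $G=(V,E,\partial)$ is finite and has no isolated vertices; loops and parallel edges are allowed. Each edge occurs in $E$ with both orientations $e$ and $\bar e$, and $e$ runs from $\partial_-e$ to $\partial_+e$. We write $E_v=\{e:\partial_-e=v\}$ and $\deg v=|E_v|$, and $D$ for the maximal degree of $G$. A \emph{magnetic graph} $\wG=(G,\alpha,w)$ has in addition weights $w_e=w_{\bar e}>0$ and a potential $\alpha_e=-\alpha_{\bar e}\in\R/2\pi\Z$. We put $\deg^wv=\sum_{e\in E_v}w_e$. The weights $w_e=1$ are called \emph{standard}.

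\subsection{Normalised magnetic Laplacians}
The Laplacian of $\wG$ is the self-adjoint operator
\begin{equation}\label{eq:lapl}
(\Delta_{\wG}f)(v)=f(v)-\frac1{\deg^wv}\sum_{e\in E_v}w_e\e^{\im\alpha_e}f(\partial_+e)
\end{equation}
on $\ell_2(V,\deg^w)$. Its spectrum $\sigma(\wG)$ is a multiset, and graphs with equal spectra are \emph{isospectral}. We write $\uplus$ for the sum of multisets, and $A^{(\mu)}$ for the sum of $\mu$ copies of $A$. For $S\subset V$, the \emph{Dirichlet spectrum} $\sigma(\wG^+_S)$ is the spectrum of the compression of $\Delta_{\wG}$ to the functions vanishing on $S$. The \emph{combinatorial Laplacian} and the \emph{adjacency operator} are $\deg^w\cdot\,\Delta_{\wG}$ and $\deg^w\cdot\,(1-\Delta_{\wG})$.

\subsection{Metric graph Laplacians}
Assigning a length to each edge turns $G$ into a metric graph $\overline G$. Let $\mathsf H^1(\overline G)$ be the space of continuous functions whose restrictions to the edges have a square integrable derivative. The \emph{Kirchhoff Laplacian} is the operator in $\mathsf L_2(\overline G)$ associated with the form $\int|f'|^2$ on $\mathsf H^1(\overline G)$.

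\section{A motivating family of examples}\label{sec:mot}

This section is not used in the proofs. Take a graph with vertices $1,\dots,N$ and cubic graphs $R_1,\dots,R_N$ of order $m$, and join each vertex $\xi$ to all vertices of $R_\xi$. The functions supported in $R_\xi$ with sum zero form an invariant subspace for the standard Laplacian, and the action on it depends only on $R_\xi$. The orthogonal complement of these $N$ subspaces consists of the functions that are constant on each $R_\xi$. There the Laplacian does not depend on which cubic graphs were chosen. So the spectrum does not change when $R_1,\dots,R_N$ are permuted. This is a special case of a formula of Schwenk~\cite{Sch74}.

Suppose that $t\le N$ cubic graphs are available. The $t^N$ choices of $(R_1,\dots,R_N)$ then produce at most $\binom{N+t-1}{N}\le4^N$ spectra. There are $m^{(1/2+o(1))m}$ cubic graphs of order $m$~\cite{Bo}, so we can let $m$ grow almost like $\log N$. One spectrum is then shared by roughly $(\log n)^{n/2}$ choices, where $n=N(m+1)$ is the order of the whole graph.

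The vertices $1,\dots,N$ have unbounded degree here. In Subsection~\ref{sub:reg} we replace each of them by a tree, and the graphs $R_\xi$ by coverings of a common base. We do this at the level of patterns, so that any building block can be inserted afterwards.

\section{Gluing patterns and their spectra}\label{sec:patterns}

\subsection{Graphs constructed from a building block and a pattern}

\begin{definition}[patterns]
A \emph{pattern} on a set $X$ with $r$ elements is a tuple $\pi=(\pi_1,\dots,\pi_k)$ of partitions of $X$. The members of $\pi_i$ are its \emph{parts of type $i$}. We let $\pi_0$ be the partition into singletons. The pattern is \emph{connected} if the equivalence relation generated by all its parts has one class. It is \emph{$d$-regular} if all parts of $\pi_1,\dots,\pi_k$ have $d$ elements. Two patterns are \emph{isomorphic} if they differ by a relabelling of $X$.

We denote by $P_i$ the orthogonal projection of $\C^X$ onto the functions that are constant on the parts of $\pi_i$. It replaces a function by its mean on each part, and $P_0=1$. Two patterns $\pi$ on $X$ and $\pi'$ on $X'$ are \emph{transplantable} if there is a unitary $U\colon\C^X\to\C^{X'}$ with $UP_iU^*=P_i'$ for all $i$.
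\end{definition}

\begin{definition}[building blocks and glued graphs]
A \emph{building block} is a magnetic graph $\wG$ with disjoint, possibly empty, sets $T_1,\dots,T_k\subset V$, its \emph{terminal classes}. Let $T_0$ be the set of the remaining vertices, and write $\iota(v)=i$ for $v\in T_i$.

The \emph{glued graph} $\wG[\pi]$ has the vertices $(v,B)$ with $v\in V$ and $B\in\pi_{\iota(v)}$, and the edges $(e,x)\in E\times X$. We write $(v,[x])$ for the vertex $(v,B)$ with $x\in B$. The edge $(e,x)$ runs from $(\partial_-e,[x])$ to $(\partial_+e,[x])$ and has weight $w_e$ and potential $\alpha_e$. The underlying graph is denoted by $G[\pi]$.
\end{definition}

If $G$ and $\pi$ are connected and $T_1,\dots,T_k$ are non-empty, then $G[\pi]$ is connected. Isomorphic patterns give isomorphic graphs.

\begin{lemma}[Laplacian of a glued graph]\label{lem:comp}
The operator $\Delta_{\wG[\pi]}$ is unitarily equivalent to the compression of $\Delta_{\wG}\otimes1$ to
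\[
\mathcal H_\pi=\{f\colon V\to\C^X : f(v)\in\ran P_{\iota(v)}\text{ for all }v\}\subset\ell_2(V,\deg^w)\otimes\C^X .
\]
\end{lemma}

\begin{proof}
The edges starting at $(v,B)$ are the $(e,x)$ with $e\in E_v$ and $x\in B$. Hence $\deg^w(v,B)=|B|\deg^wv$. It follows that $f\mapsto\tilde f$, where $\tilde f(v,x)=f(v,[x])$, is a unitary map onto $\mathcal H_\pi$. By~\eqref{eq:lapl},
\[
(\Delta_{\wG[\pi]}f)(v,B)=\frac1{|B|}\sum_{x\in B}\bigl(\Delta_{\wG}\tilde f(\cdot,x)\bigr)(v).
\]
Taking these means is the orthogonal projection onto $\mathcal H_\pi$.
\end{proof}

\subsection{A criterion for isospectrality}

\begin{theorem}[transplantation criterion]\label{thm:crit}
For two patterns $\pi$ and $\pi'$ the following are equivalent.
\begin{enumerate}
\item $\pi$ and $\pi'$ are transplantable.
\item $\wG[\pi]$ and $\wG[\pi']$ are isospectral for every building block $\wG$.
\item $\wG[\pi]$ and $\wG[\pi']$ are isospectral for every building block that is a cycle with standard weights.
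\item $\tr(P_{i_1}\cdots P_{i_n})=\tr(P'_{i_1}\cdots P'_{i_n})$ for all $n\ge1$ and all $i_1,\dots,i_n\in\{0,\dots,k\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). The unitary $1\otimes U$ intertwines the two operators $\Delta_{\wG}\otimes1$ and maps $\mathcal H_\pi$ onto $\mathcal H_{\pi'}$. Now apply Lemma~\ref{lem:comp}. The implication (b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(d). Since $P_i^2=P_i$, we may assume $n\ge3$. Let $\wG$ be the cycle $v_1,\dots,v_n$ with $\iota(v_j)=i_j$, with potential $\theta$ on the edge from $v_n$ to $v_1$ and $0$ on the other edges. By Lemma~\ref{lem:comp}, the trace of $(1-\Delta_{\wG[\pi]})^n$ is a sum over the closed walks $u_1,\dots,u_n,u_1$ in the cycle. A walk with winding number $\nu$ contributes
\[
2^{-n}\e^{\im\nu\theta}\tr(P_{\iota(u_1)}\cdots P_{\iota(u_n)}).
\]
Only the $n$ walks in which every step goes forward have $\nu=1$. So the coefficient of $\e^{\im\theta}$ in this trigonometric polynomial is $n2^{-n}\tr(P_{i_1}\cdots P_{i_n})$. By (c), the polynomials for $\pi$ and $\pi'$ agree.

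(d)$\Rightarrow$(a). The operators $P_i\oplus P_i'$, $0\le i\le k$, generate a finite-dimensional $C^*$-algebra, that is, a direct sum of full matrix algebras. By (d), its unital representations on $\C^X$ and $\C^{X'}$ have the same trace. Evaluating at the minimal central projections shows that they contain each irreducible representation equally often. Hence they are unitarily equivalent.
\end{proof}

\begin{proposition}[other operators]\label{prp:other}
Let $\pi$ and $\pi'$ be transplantable.
\begin{enumerate}
\item If both are $d$-regular, then $\wG[\pi]$ and $\wG[\pi']$ are isospectral for the combinatorial Laplacian and for the adjacency operator.
\item Give the edges of $G$ arbitrary lengths, and give $(e,x)$ the length of $e$. Then the Kirchhoff Laplacians on $\overline{G[\pi]}$ and $\overline{G[\pi']}$ are isospectral.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In both graphs, $\deg^w(v,B)$ equals $\deg^wv$ for $v\in T_0$ and $d\deg^wv$ otherwise. So $1\otimes U$ also intertwines the operators of multiplication by the degree.

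(b) We have $\mathsf L_2(\overline{G[\pi]})=\mathsf L_2(\overline G)\otimes\C^X$. The form domain consists of those $f\in\mathsf H^1(\overline G)\otimes\C^X$ with $f(v)\in\ran P_{\iota(v)}$ for all $v\in V$. The unitary $1\otimes U$ maps it onto the form domain for $\pi'$ and preserves the form.
\end{proof}

\subsection{Orthogonal patterns}
We call $\pi$ \emph{orthogonal} if the $P_i$ commute. For $R\subset\{1,\dots,k\}$ let $s_R$ be the number of classes of the equivalence relation generated by the $\pi_i$ with $i\in R$. In particular, $s_\emptyset=r$.

\begin{proposition}[spectrum for orthogonal patterns]\label{prp:orth}
Let $\pi$ be orthogonal. For $S\subset\{1,\dots,k\}$ let $Z(S)$ be the union of the classes $T_i$ with $1\le i\le k$ and $i\notin S$. Then
\[
\sigma(\wG[\pi])=\biguplus_{S}\sigma\bigl(\wG^+_{Z(S)}\bigr)^{(\mu_S)},\qquad
\mu_S=\sum_{S\subset R\subset\{1,\dots,k\}}(-1)^{|R\setminus S|}s_R .
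\]
Two orthogonal patterns are transplantable if and only if they have the same numbers $s_R$.
\end{proposition}

\begin{proof}
The product $\prod_{i\in R}P_i$ is the projection onto $\bigcap_{i\in R}\ran P_i$, so its trace is $s_R$. With Theorem~\ref{thm:crit}(d), this gives the last claim. The operators $Q_S=\prod_{i\in S}P_i\prod_{i\notin S}(1-P_i)$, with $i$ running from $1$ to $k$, are mutually orthogonal projections with sum $1$. Expanding the product gives $\tr Q_S=\mu_S$. Finally,
\[
\mathcal H_\pi=\bigoplus_S\ell_2(V\setminus Z(S),\deg^w)\otimes\ran Q_S ,
\]
and $\Delta_{\wG}\otimes1$ commutes with each $1\otimes Q_S$. The formula follows from Lemma~\ref{lem:comp}.
\end{proof}

\section{Large families of transplantable patterns}\label{sec:large}

From now on $k\ge2$. Non-isomorphic patterns can give isomorphic graphs (see Example~\ref{ex:latin}). Each of our two constructions therefore comes with a bound on how often this happens.

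\subsection{Patterns with large parts}
Let $r$ be large, $p=\lfloor\log r\rfloor$ and $q=\lfloor\sqrt r/\log r\rfloor$. Fix a partition $\pi_1$ of $X$ into parts of size $p$ or $p+1$. Choose distinct parts $B_a$, $a\in\Z_q$, and two distinct points $x_a,y_a$ in each $B_a$. A colouring $c\colon X\to\Z_q$ is \emph{admissible} if it is injective on each part of $\pi_1$, and $c(x_a)=a$ and $c(y_a)=a+1$ for all $a$.

Let $\mathcal L_r$ be the set of patterns $(\pi_1,\dots,\pi_k)$ in which, for each $i\ge2$, the parts of $\pi_i$ are the colour classes of an admissible colouring $c_i$. These patterns are connected, because $B_a$ links the colours $a$ and $a+1$.

\begin{proposition}[a large transplantation class]\label{prp:large}
The set $\mathcal L_r$ contains at least
\[
\exp\Bigl(\frac{k-1}2\,r\log r-O(r\log\log r)\Bigr)
\]
mutually transplantable patterns.
\end{proposition}

\begin{proof}
Colouring the remaining points one at a time gives at least $(q-p)^{r-2q}$ admissible colourings. The partition $\pi_i$ determines $c_i$, since $c_i(x_a)=a$. So $|\mathcal L_r|\ge(q-p)^{(k-1)(r-2q)}$, which is of the stated size.

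Let $u_{i,a}\in\C^X$ be the indicator function of $c_i^{-1}(a)$, and consider the numbers
\begin{equation}\label{eq:gram}
\langle u_{i,a},u_{j,a'}\rangle,\qquad\langle P_1u_{i,a},u_{j,a'}\rangle\qquad(2\le i,j\le k,\ a,a'\in\Z_q).
\end{equation}
Each is an integer multiple of $1/(p(p+1))$ in $[0,r]$, so it takes at most $r^2$ values. The whole list therefore takes at most $r^{4k^2q^2}=\e^{O(r/\log r)}$ values. It remains to show that two patterns $\pi,\pi'$ with the same list~\eqref{eq:gram} are transplantable.

The families $(P_1u_{i,a})$ and $(P_1u'_{i,a})$ have the same Gram matrix, so a unitary operator on $\ran P_1$ maps the first to the second. The same holds for $((1-P_1)u_{i,a})$ and $((1-P_1)u'_{i,a})$ in $\ker P_1$. The direct sum $U$ of these two unitaries commutes with $P_1$ and maps $u_{i,a}$ to $u'_{i,a}$. For $i\ge2$ it thus maps $\ran P_i$ onto $\ran P_i'$.
\end{proof}

We call the terminal classes \emph{accessible} if for every $i\ge2$ there is a path in $G$ from $T_1$ to $T_i$ all of whose vertices, except the last one, lie in $T_0\cup T_1$. Two non-empty classes in a connected graph are always accessible. So are $k$ classes which all have a neighbour in one connected subgraph of $T_0$.

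\begin{lemma}[isomorphic graphs, large parts]\label{lem:iso1}
If the terminal classes are accessible, then any graph $F$ is isomorphic to $G[\pi]$ for at most $\e^{O(r\log\log r)}$ patterns $\pi\in\mathcal L_r$.
\end{lemma}

\begin{proof}
Fix $i\ge2$ and a path $v_0,\dots,v_l$ from $T_1$ to $T_i$ as above. Given an isomorphism $\varphi\colon G[\pi]\to F$, define $\psi_j\colon X\to V(F)$ by $\psi_j(x)=\varphi(v_j,[x])$.

The map $\psi_0$ is constant on the parts of $\pi_1$, and $F$ has at most $r|V|$ vertices. This leaves at most $(r|V|)^{r/p}=\e^{O(r)}$ possibilities for $\psi_0$. For $j<l$, the vertex $\psi_j(x)$ has degree at most $(p+1)D$, and $\psi_{j+1}(x)$ is one of its neighbours. This leaves at most $((p+1)D)^{r|V|}$ possibilities for $\psi_1,\dots,\psi_l$. The parts of $\pi_i$ are the level sets of $\psi_l$. So there are $\e^{O(r\log\log r)}$ possibilities for each of $\pi_2,\dots,\pi_k$.
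\end{proof}

\subsection{Regular patterns}\label{sub:reg}
Fix $d\ge3$ and put
\[
b=d-1,\qquad q_0=kd,\qquad\kappa=(k-1)(d-1)-1,\qquad\beta=\frac\kappa d=k-1-\frac kd>0 .
\]
The construction depends on integers $H>h\ge1$ and $q,q'\ge q_0$, which we choose later. It has three steps.

\smallskip\noindent\textbf{Modules.}
For $n\ge q_0$, the \emph{module} $M_n$ is the set $\{0,\dots,d-1\}\times\Z_n$. For each $i\in\{1,\dots,k\}$ it is partitioned into the \emph{lines of type $i$},
\[
L_{i,c}=\{(j,\,c+(i-1)j):0\le j<d\},\qquad c\in\Z_n .
\]
Lines of types $i\ne i'$ share at most one point. Otherwise $n$ would divide a number $(i-i')(j-j')$ with $j\neq j'$, which is non-zero and smaller than $kd$ in modulus.

\smallskip\noindent\textbf{A tree of modules.}
The words $\omega$ of length $|\omega|\le H$ in the letters $1,\dots,b$ are the nodes of a rooted tree, in which $\omega$ has the children $\omega1,\dots,\omega b$. Place a copy of $M_{q'}$ at the root, a copy of $M_q$ at each leaf, and a copy of $M_{q_0}$ at every other node. Let $X$ be the disjoint union of these modules, with points written $(\omega,j,c)$. Then
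\begin{equation}\label{eq:size}
|X|=d\bigl(q'+q_0(b+\dots+b^{H-1})+qb^H\bigr).
\end{equation}
We start with the lines as parts. For each node $\omega$ that is not a leaf, we remove the line $L_{1,1}$ at $\omega$ and the lines $L_{1,0}$ at its $b$ children. We replace them by $d$ new parts of type $1$, the \emph{junctions}
\[
J_{\omega,j}=\{(\omega,j,1)\}\cup\{(\omega a,j,0):1\le a\le b\},\qquad0\le j<d .
\]
The junctions cover the same points as the removed lines, and each has $d$ elements.

\smallskip\noindent\textbf{Twists.}
Write each leaf as $\xi\eta$, where $|\xi|=H-h$ and $|\eta|=h$. There are $N=b^{H-h}$ words $\xi$ and $m=b^h$ words $\eta$. A \emph{twist} is a family of permutations $\tau_{i,j,c}$ of the $m$ words $\eta$, indexed by $2\le i\le k$, $0\le j<d$ and $c\in\Z_q$, such that
\begin{equation}\label{eq:norm}
\tau_{i,0,c}=\mathrm{id}\qquad\text{and}\qquad\tau_{2,1,c}=\mathrm{id}\qquad\text{for all $i$ and $c$.}
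\end{equation}
The number of twists is $t=(m!)^{\kappa q}$. Let $\bm\tau=(\tau^\xi)_\xi$ be a list of $N$ twists. At the leaves, we replace the lines of each type $i\ge2$ by the \emph{twisted lines}
\begin{equation}\label{eq:twisted}
\bigl\{\bigl(\xi\,\tau^\xi_{i,j,c}(\eta),\,j,\,c+(i-1)j\bigr):0\le j<d\bigr\},
\end{equation}
one for each $\xi$, $\eta$ and $c$. For fixed $i$ they again partition the points at the leaves. The result is a $d$-regular pattern $\pi^{\bm\tau}$ on $X$.

\begin{lemma}[combinatorial properties]\label{lem:comb}\leavevmode
\begin{enumerate}
\item Different lists $\bm\tau$ give different patterns.
\item Parts of $\pi^{\bm\tau}$ of different types share at most one point.
\item There is a connected pattern $\rho$ on $X$ such that $\rho_i$ refines $\pi_i^{\bm\tau}$ for all $i$ and all $\bm\tau$. In particular, each $\pi^{\bm\tau}$ is connected.
\end{enumerate}
\end{lemma}

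\begin{proof}
(a) By~\eqref{eq:norm}, the part of type $i\geq2$ through the leaf point $(\xi\eta,0,c)$ is~\eqref{eq:twisted}. It determines all the values $\tau^\xi_{i,j,c}(\eta)$.

(b) The coordinate $j$ is constant on a junction and injective on every other part. This settles the case where one of the parts is a junction. Any other part lies at a single depth of the tree, and forgetting $\omega$ maps it bijectively onto a line of the same type. So the claim follows from the corresponding property of lines.

(c) Let $\rho_1=\pi_1^{\bm\tau}$, which does not depend on $\bm\tau$. Let $\rho_2$ consist of the lines of type $2$ at the non-leaf nodes, the pairs $\{(\omega,0,c),(\omega,1,c+1)\}$ at the leaves $\omega$, and singletons otherwise. Let $\rho_3,\dots,\rho_k$ consist of singletons. By~\eqref{eq:norm}, $\rho$ refines every $\pi^{\bm\tau}$.

Call two points \emph{linked} if they are equivalent under the relation generated by $\rho$. The \emph{core} of a module consists of its points with $c\notin\{0,1\}$. The lines $L_{1,c}$ in the core are parts of $\rho_1$, and $(0,c)$ is linked to $(1,c+1)$ by $\rho_2$. So all points of the core are linked.

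At a non-leaf node, a line of type $2$ has $d\ge3$ different coordinates $c$ and therefore meets the core. So all points of such a module are linked. At a leaf, $L_{1,1}$ is still a part. The pairs $\{(0,0),(1,1)\}$ and $\{(0,1),(1,2)\}$ then link $(0,0)$ and $L_{1,1}$ to the core. Finally, the junctions link all points $(j,0)$ of a non-root module to the module of its parent. Hence every point is linked to the root module.
\end{proof}

\begin{lemma}[exchange of twists]\label{lem:exchange}
If the list $\bm\tau'$ is a rearrangement of $\bm\tau$, then $\pi^{\bm\tau}$ and $\pi^{\bm\tau'}$ are transplantable.
\end{lemma}

\begin{proof}
For $|\xi|=H-h$, let $X_\xi$ be the set of points at the nodes $\xi\eta$ with $1\le|\eta|\le h$. Divide $X_\xi$ into the \emph{cells}
\[
\{(\xi\eta,j,c):|\eta|=l\},
\]
one for each $l\in\{1,\dots,h\}$ and each $(j,c)$. Let $W\subset\C^X$ be the space of functions that are constant on every cell, with no condition outside $\bigcup_\xi X_\xi$. Let $W_\xi$ be the space of functions that are supported in $X_\xi$ and have sum zero on every cell. Then
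\begin{equation}\label{eq:dec}
\C^X=W\oplus\bigoplus_\xi W_\xi ,
\end{equation}
and this orthogonal decomposition does not depend on $\bm\tau$.

\smallskip\noindent\textbf{The action on $W$.}
For $f\in W$ write $f(\xi\eta,j,c)=f_{\xi,|\eta|}(j,c)$, where $0\le|\eta|\le h$. Consider the part of type $i$ through a point $(\xi\eta,j,c)$ with $|\eta|=l\ge1$. If it is a line or a twisted line, the mean of $f$ on it is the mean of $f_{\xi,l}$ on the line of type $i$ through $(j,c)$. If it is a junction, the mean is
\[
\frac1d\bigl(f_{\xi,l'}(j,1)+b\,f_{\xi,l'+1}(j,0)\bigr),
\]
where $l'=l$ if $c=1$, and $l'=l-1$ if $c=0$. In both cases the mean depends neither on $\bm\tau$ nor on the word $\eta$ of length $l$. The parts through points outside $\bigcup_\xi X_\xi$ do not depend on $\bm\tau$ at all. Hence $P_iW\subset W$, and the restriction of $P_i$ to $W$ is independent of $\bm\tau$.

\smallskip\noindent\textbf{The action on $W_\xi$.}
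Since $P_i$ is self-adjoint, it also leaves $W^\perp$ invariant. Let $f\in W_\xi$. The only parts meeting both $X_\xi$ and its complement are the junctions $J_{\xi,j}$. Each of them meets $X_\xi$ in exactly one cell, so $f$ has mean zero on it. Thus $P_if$ is supported in $X_\xi$ and lies in $W^\perp$, that is, $P_if\in W_\xi$. Deleting the prefix $\xi$ identifies all the spaces $W_\xi$ unitarily. Under this identification, the restriction of $P_i$ to $W_\xi$ depends only on the twist $\tau^\xi$, because so do the parts contained in $X_\xi$.

\smallskip
Now let $\gamma$ be a permutation of the words $\xi$ with $\tau'^{\,\gamma(\xi)}=\tau^\xi$. Let $U$ be the identity on $W$ and the above identification $W_\xi\to W_{\gamma(\xi)}$ on each $W_\xi$. By~\eqref{eq:dec}, $U$ is unitary, and $UP_iU^*=P_i'$ for all $i$.
\end{proof}

\begin{proposition}[a large class of regular patterns]\label{prp:reg}
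For every large multiple $r$ of $d$, the parameters can be chosen so that $|X|=r$ and at least
\[
\exp\bigl(\beta r(\log\log r-3\log\log\log r)-O(r)\bigr)
\]
of the patterns $\pi^{\bm\tau}$ are mutually transplantable.
\end{proposition}

\begin{proof}
Put $Q=\log\log r$. Define $H$, $h$ and $q$ by
\[
Q\le\frac r{db^H}<bQ,\qquad b^h\le\frac{\log r}{Q^3}<b^{h+1},\qquad q=\Bigl\lfloor\frac r{db^H}\Bigr\rfloor-q_0 .
\]
For large $r$ we have $H>h\ge1$ and $q_0\le q\le bQ$. Define the integer $q'$ by setting~\eqref{eq:size} equal to $r$. Since $b\ge2$, we have $b+\dots+b^{H-1}\le b^H-1$, and so $q'\ge q_0b^H-q_0(b^H-1)=q_0$. Moreover,
\begin{equation}\label{eq:most}
qNm=qb^H\ge\frac rd\Bigl(1-\frac{q_0+1}Q\Bigr).
\end{equation}
As $\log m\le Q$, the number $t$ of twists satisfies
\[
\log t\le\kappa q\,m\log m\le\kappa b\,\frac{\log r}Q=o(\log r).
\]
On the other hand, $N=b^H/m=r^{1-o(1)}$. Hence $t\le N$ for large $r$.

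The $t^N$ lists $\bm\tau$ therefore fall into $\binom{N+t-1}N\le4^N$ classes under rearrangement. By Lemmas~\ref{lem:comb}(a) and~\ref{lem:exchange}, we obtain at least $(t/4)^N$ different, mutually transplantable patterns. Using $m!\ge(m/\e)^m$, the bound $\log m\ge Q-3\log Q-\log b$ and~\eqref{eq:most}, we find
\[
N\log(t/4)\ge\kappa\,qNm(\log m-1)-N\log4\ge\beta r(Q-3\log Q)-O(r).\qedhere
\]
\end{proof}

\begin{lemma}[isomorphic graphs, regular patterns]\label{lem:iso2}
Let $G$ be connected and let $T_1,\dots,T_k$ be non-empty. Then any graph $F$ is isomorphic to $G[\pi^{\bm\tau}]$ for at most $\e^{O(r)}$ lists $\bm\tau$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comb}(c), the graph $G[\rho]$ is connected, and each $G[\pi^{\bm\tau}]$ arises from it by contracting vertices. An isomorphism $G[\pi^{\bm\tau}]\to F$ therefore induces a map $\psi\colon V(G[\rho])\to V(F)$ which sends adjacent vertices to adjacent vertices.

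Both graphs have at most $r|V|$ vertices, and $F$ has maximal degree at most $dD$. Choosing the values of $\psi$ along a spanning tree of $G[\rho]$ shows that there are at most $r|V|(dD)^{r|V|}$ such maps. The map $\psi$ determines the pattern: for $v\in T_i$, two points $x,y$ lie in the same part of $\pi_i^{\bm\tau}$ if and only if $\psi(v,[x])=\psi(v,[y])$. By Lemma~\ref{lem:comb}(a), it determines $\bm\tau$.
\end{proof}

\subsection{Gluing in pairs}

\begin{proposition}[parts of size at most two]\label{prp:pairs}
A set of mutually transplantable, pairwise non-isomorphic, connected patterns on $r$ points, all of whose parts have at most two elements, has at most $4^{kr}r^{O(\log r)}$ members.
\end{proposition}

\begin{proof}
For such a pattern $\pi$, the operator $2P_i-1$ is the matrix of a permutation $g_i$ of $X$ whose orbits are the parts of $\pi_i$. Let $\Gamma=\langle g_1,\dots,g_k\rangle$. If $\pi'$ is another member of the set, conjugation by $U$ gives an isomorphism $\Gamma\to\Gamma'$ with $g_i\mapsto g_i'$. So $\Gamma$ acts on $X'$, and it acts transitively because $\pi'$ is connected. This action is isomorphic to the action on the cosets of a subgroup of index $r$, and the subgroup determines $\pi'$ up to isomorphism. The claim follows from Lemma~\ref{lem:groups}.
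\end{proof}

\subsection{The main result}

\begin{theorem}[main theorem]\label{thm:main}
Let $\wG=(G,\alpha,w)$ be a connected building block with non-empty terminal classes $T_1,\dots,T_k$, where $k\ge2$. Call a set of mutually transplantable patterns on $r$ points an \emph{isospectral family} if the graphs $G[\pi]$ are connected and pairwise non-isomorphic. For such a family, the magnetic graphs $\wG[\pi]$ are isospectral for all weights and all magnetic potentials on $G$.
\begin{enumerate}
\item Suppose that the classes are accessible, which is always true for $k=2$. Then for all large $r$ there is an isospectral family with at least
\[
r^{(\frac{k-1}2-o(1))r}
\]
members. No isospectral family has more than $2^rr^{(k-1)r}$ members.
\item Let $d\ge3$. For all large multiples $r$ of $d$ there is an isospectral family of $d$-regular patterns with at least
\[
(\log r)^{(k-1-\frac kd-o(1))r}
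\]
members. Its graphs have maximal degree at most $dD$. They are also isospectral for the combinatorial Laplacian and for the adjacency operator.
\item An isospectral family in which all parts have at most two elements has at most $4^{(k+o(1))r}$ members.
\end{enumerate}
\end{theorem}

\begin{proof}
Isospectrality follows from Theorem~\ref{thm:crit}.

(a) Take the patterns of Proposition~\ref{prp:large} and keep one for each isomorphism type of $G[\pi]$. By Lemma~\ref{lem:iso1}, this loses a factor of at most $\e^{O(r\log\log r)}$. For the upper bound, note that up to relabelling there are at most $2^r$ choices of $\pi_1$, and then at most $r^r$ choices for each further partition.

(b) Argue in the same way with Proposition~\ref{prp:reg} and Lemma~\ref{lem:iso2}. The graphs are connected by Lemma~\ref{lem:comb}(c). The last statement is Proposition~\ref{prp:other}(a).

(c) If $G[\pi]$ is connected, then so is $\pi$. Patterns with non-isomorphic graphs are non-isomorphic. Hence Proposition~\ref{prp:pairs} applies.
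\end{proof}

\begin{remark}[simple graphs]\label{rem:simple}
Let $G$ be simple. Parallel edges of $G[\pi]$ are then two copies $(e,x)$ and $(e,y)$ of one edge, where $x$ and $y$ lie in a common part for the types of both ends of $e$. By Lemma~\ref{lem:comb}(b), the graphs in Theorem~\ref{thm:main}(b) are therefore simple if no edge of $G$ has both ends in one terminal class. The graphs in (a) are simple if, in addition, no edge has both ends in $T_2\cup\dots\cup T_k$, because admissible colourings are injective on the parts of $\pi_1$.
\end{remark}

\begin{corollary}[isospectral regular graphs]\label{cor:regular}
Let $d\ge3$. For every large even $n$ there are at least
\[
(\log n)^{(\frac d2-1-o(1))n}
\]
pairwise non-isomorphic, connected, simple, bipartite $d$-regular graphs of order $n$ with the same adjacency spectrum.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(b) and Remark~\ref{rem:simple} to a single edge whose ends are $T_1$ and $T_2$, with $r=dn/2$. The graphs $G[\pi]$ are bipartite and $d$-regular of order $2r/d=n$, and $(1-2/d)r=(d/2-1)n$.
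\end{proof}

\begin{corollary}[isospectral metric graphs]
For any edge lengths on $G$, the metric graphs belonging to the families in Theorem~\ref{thm:main}(a) and (b) have isospectral Kirchhoff Laplacians. If all edges have length $1$, they are pairwise non-isometric.
\end{corollary}

\begin{proof}
The first claim is Proposition~\ref{prp:other}(b). For the second, a connected metric graph with unit edge lengths determines its discrete graph. Indeed, either it is a circle, and then its length determines the cycle, or its vertices are the points at integer distance from the branch points and end points.
\end{proof}

\section{Examples of isospectral magnetic graphs}\label{sec:ex}

\begin{example}[nested partitions and frames]
Suppose that each $\pi_{i-1}$ refines $\pi_i$, and let $s_i$ be the number of parts of $\pi_i$, so that $s_0=r$. The projections decrease and hence commute. Proposition~\ref{prp:orth} gives
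\[
\sigma(\wG[\pi])=\sigma(\wG)^{(s_k)}\uplus\biguplus_{i=1}^k\sigma\bigl(\wG^+_{T_i\cup\dots\cup T_k}\bigr)^{(s_{i-1}-s_i)} .
\]
Take $k=2$, $T_1=V_0\setminus V_1$ and $T_2=V_1$. Let $\pi_1$ have parts of sizes $a_1,\dots,a_s$, and let $\pi_2=\{X\}$. Then $\wG[\pi]$ is the contracted frame union of~\cite{FLP}, and the formula becomes
\[
\sigma(\wG)\uplus\sigma(\wG^+_{V_0})^{(r-s)}\uplus\sigma(\wG^+_{V_1})^{(s-1)},
\]
which is~\cite[Theorem~5.7]{FLP}.
\end{example}

\begin{example}[Latin squares]\label{ex:latin}
Let $X$ be the set of $n^2$ positions of a Latin square, partitioned by rows, by columns and by symbols. Parts of different types meet in exactly one point, so the pattern is orthogonal. We have $s_\emptyset=n^2$, $s_R=n$ for $|R|=1$, and $s_R=1$ for $|R|\ge2$. Thus all Latin squares of order $n$ are transplantable, and
\[
\sigma(\wG[\pi])=\sigma(\wG)\uplus\biguplus_{1\le i<j\le3}\sigma\bigl(\wG^+_{T_i\cup T_j}\bigr)^{(n-1)}\uplus\sigma\bigl(\wG^+_{T_1\cup T_2\cup T_3}\bigr)^{((n-1)(n-2))}.
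\]
If $G$ is a triangle with one vertex in each class, then $G[\pi]=K_{n,n,n}$ for every square. This shows why Lemmas~\ref{lem:iso1} and~\ref{lem:iso2} are needed.
\end{example}

\begin{example}[kite graphs]
The introductory example of~\cite{FLP} is built from $K_4$ with a pendant edge. It is glued at the pendant vertex and at one vertex of degree $3$. Take these two vertices as $T_1$ and $T_2$. With $r$ copies, Theorem~\ref{thm:main}(a) gives $r^{(1/2-o(1))r}$ simple connected graphs that are isospectral for every magnetic potential on the kite, in place of at most $\e^{\pi\sqrt{2r/3}}$. Part (b) with $d=3$ gives $(\log r)^{(1/3-o(1))r}$ such graphs of maximal degree $9$.
\end{example}

\section{Conclusions}\label{sec:concl}

The authors of~\cite{FLP} ask how their examples can be understood through representation theory. Theorem~\ref{thm:crit} gives one answer. The reflections $2P_i-1$ define a representation of the free product of $k$ copies of $\Z_2$, and two patterns are isospectral for all building blocks exactly when these representations are equivalent. If all parts have at most two elements, the reflections are permutation matrices, and this is the Gassmann--Sunada condition. Larger parts give reflections that are not permutations, and they allow superexponential families. Sunada's method over a fixed base cannot achieve this. Almost conjugate subgroups of index $r$ have the same core, so Lemma~\ref{lem:groups} bounds their number by an exponential function of $r$.

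Two gaps remain. In Theorem~\ref{thm:main}(a) the order $r\log r$ of the logarithm of the family size is optimal, but we do not know the best constant between $(k-1)/2$ and $k-1$. For bounded degree, the number of all $d$-regular graphs of order $n$ is $n^{(d/2-1+o(1))n}$~\cite{Bo}, and Corollary~\ref{cor:regular} has the same exponent with base $\log n$. We do not know whether $n^{cn}$ of these graphs can have the same spectrum for some $c>0$.

\appendix
\section{Subgroups of given index}

We use the following result of Liebeck, Pyber and Shalev~\cite[Theorem~1.4]{LPS}, which depends on the classification of finite simple groups: \emph{there is a constant $C$ such that every finite group has at most $Cn^{3/2}$ core-free maximal subgroups of index $n$.} The first step of the proof below follows Lubotzky~\cite{Lu}.

\begin{lemma}[subgroups of a permutation group]\label{lem:groups}
A subgroup $\Gamma$ of the symmetric group $S_r$ that is generated by $k$ elements has at most $4^{kr}r^{O(\log r)}$ subgroups of index $r$.
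\end{lemma}

\begin{proof}
\textbf{Maximal subgroups.}
Let $K$ be a finite group with $u$ generators and a chief series $1=A_0<\dots<A_\lambda=K$. We claim that $K$ has at most
\begin{equation}\label{eq:max}
\lambda n^u+C\lambda^2n^{3/2}
\end{equation}
maximal subgroups of index $n$. Let $M$ be one of them, and let $j$ be minimal with $A_j\not\subset M$. Then $MA_j=K$.

Suppose that $A_j/A_{j-1}$ is abelian. Then $M\cap A_j$ is normalised by $M$ and by $A_j$, so it equals $A_{j-1}$. Hence $M/A_{j-1}$ is a complement to the normal subgroup $A_j/A_{j-1}$, which has order $n$. A complement contains exactly one element from the coset of each of the $u$ generators, and it is generated by these elements. This gives at most $n^u$ subgroups for each $j$.

Suppose that $A_j/A_{j-1}$ is non-abelian, and let $Y$ be the core of $M$. Then the primitive group $K/Y$ has a non-abelian minimal normal subgroup. Its socle is therefore a product of at most two minimal normal subgroups and has trivial centraliser. So $Y$ is the intersection of the centralisers of at most two chief factors of $K$. By the Jordan--H\"older theorem there are at most $\lambda^2$ possibilities for $Y$, and for each of them at most $Cn^{3/2}$ possibilities for $M$. This proves~\eqref{eq:max}.

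\smallskip\noindent\textbf{Chains.}
Every subgroup of index $r$ is the last term of a chain $\Gamma=K_0>\dots>K_l$ in which each group is maximal in the previous one. Put $n_j=|K_{j-1}:K_j|$ and $N_j=n_1\cdots n_j$, with $N_0=1$. Then $l\le\log_2r$, and there are $r^{O(\log r)}$ possible sequences $(n_j)$.

By Schreier's lemma, $K_{j-1}$ is generated by at most $kN_{j-1}$ elements. Its chief length is at most $\log_2r!\le r^2$. Since $n_j\le2^{n_j}$, the bound~\eqref{eq:max} leaves at most $r^{O(1)}2^{kN_j}$ choices for $K_j$ once $K_{j-1}$ and $n_j$ are given. Finally, $N_j\geq2N_{j-1}$ gives $N_1+\dots+N_l\le2r$. Multiplying over $j$ proves the lemma.
\end{proof}

\end{document}
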